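\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Short Proofs for Strong Subgraph $k$-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun, Gutin, Yeo and Zhang (2018) studied the problem of finding $\ell$ internally disjoint strong subgraphs through $k$ given vertices of a digraph. For fixed $k,\ell\ge 2$, they showed that it is NP-complete in general and polynomial-time solvable for semicomplete digraphs. Their proofs rest on the linkage theorems of Fortune, Hopcroft and Wyllie and of Chudnovsky, Scott and Seymour, respectively. We give short proofs of both results that assume neither theorem. The only facts we quote are that satisfiability is NP-complete and that every semicomplete digraph has a Hamiltonian path. The main simplification is a tie-breaking argument, which yields a short proof that disjoint paths can be found in semicomplete digraphs in polynomial time for any fixed number of paths.
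\end{abstract}

\section{Introduction}\label{sec:intro}

By Menger's theorem, the connectivity of a graph\footnote{Undefined terms are as in \cite{BJG}. Digraphs have no loops or parallel arcs, paths are directed, and disjoint paths have no common vertex.} can be measured by packing paths between two vertices. Hager \cite{Hager} packed trees through $k$ vertices instead, which leads to generalized $k$-connectivity. Sun, Gutin, Yeo and Zhang \cite{SGYZ} proposed the following directed version. Let $S$ be a set of at least two vertices of a digraph $D$. Strong subgraphs containing $S$ are {\em internally disjoint} if no two of them share an arc, or a vertex outside $S$. The largest number of such subgraphs is denoted by $\kappa_S(D)$, and the {\em strong subgraph $k$-connectivity} $\kappa_k(D)$ is the minimum of $\kappa_S(D)$ over all $k$-sets $S$. Later work on these parameters is surveyed in \cite{SunSurvey,SunGutin}.

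For fixed $k$ and $\ell$, one can test in polynomial time whether an undirected graph has generalized $k$-connectivity at least $\ell$ \cite{LiLi}. The two principal results of \cite{SGYZ} describe what happens in digraphs for fixed $k,\ell\ge2$. Deciding whether $\kappa_S(D)\ge\ell$ for a $k$-set $S$ is NP-complete \cite[Theorem 2.1]{SGYZ}. On the other hand, $\kappa_k(D)\ge \ell$ can be tested in polynomial time if $D$ is {\em semicomplete}, that is, if every two vertices are adjacent \cite[Theorem 2.4]{SGYZ}. We reprove both at full strength (Theorems~\ref{thm:hard} and~\ref{thm:semi}). We do not treat the results of \cite{SGYZ} on symmetric digraphs or on bounds.

The hardness proof in \cite{SGYZ} is a reduction from {\sc Directed 2-Linkage} in three stages: first $k=\ell=2$, then larger $\ell$, then larger $k$. We keep the gadget of the first stage and handle all $k$ and $\ell$ at once, by making copies of one vertex and adding $\ell-2$ vertices joined to all of $S$. The latter device was used for symmetric digraphs by Sun, Gutin and Zhang \cite{SGZ}. We also prove the theorem of Fortune, Hopcroft and Wyllie \cite{FHW} that {\sc Directed 2-Linkage} is NP-hard (Lemma~\ref{lem:two}). The plan of chaining switches is theirs, and the encoding of a formula by forbidden pairs goes back to Gabow, Maheshwari and Osterweil \cite{GMO}. Our switch is a 6-cycle with four attached vertices, and it is checked in four forced steps.

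The larger saving is in the semicomplete case. Here the linkage problem was solved for two paths by Bang-Jensen and Thomassen \cite{BJT}, and for any fixed number of paths by Chudnovsky, Scott and Seymour \cite{CSS1}. The proof in \cite{SGYZ} invokes the considerably harder extension of this result to unions of semicomplete digraphs \cite{CSS2}. We show that linkages in one semicomplete digraph suffice. Lemma~\ref{lem:small}, which does this, retains the idea from \cite[Lemma 2.3]{SGYZ} of adding a few vertices to $S$ and closing up with a single path.

We then give a short proof of the semicomplete linkage theorem itself (Theorem~\ref{thm:link}). The algorithms in \cite{CSS1,CSS2} trace a linkage while separating its past from its future by a set from a family of polynomial size. They need successive sets to be nested, and much of the work goes into arranging this. Indeed, it is remarked in \cite[Section 2]{CSS2} that separating sets alone do not appear to be enough. We observe that they are enough if distinct vertex sets are given distinct weights. Vertices outside the linkage can then be ignored, and all that is needed is a simple case of the rerouting argument of \cite[2.1]{CSS1}, which we prove in Lemma~\ref{lem:sweep}. Breaking ties by powers of two is standard, as is keeping only a few representative partial solutions (compare \cite{Monien}).

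We write $[m]$ for $\{1,\dots,m\}$. A vertex $u$ {\em dominates} $v$ if $uv$ is an arc, and $U\Rightarrow W$ means that every vertex of $U$ dominates every vertex of $W$. A {\em matching} is a set of arcs no two of which share a vertex.

Section~\ref{sec:alg} contains all the proofs, and Section~\ref{sec:open} mentions some remaining questions.

\section{Algorithms and Complexity}\label{sec:alg}

An instance of {\sc Directed $q$-Linkage} consists of a digraph and distinct vertices $s_1,t_1,\dots,s_q,t_q$. The question is whether there is a {\em linkage}, that is, a sequence of $q$ disjoint paths, the $i$th of which goes from $s_i$ to $t_i$.

We begin with hardness. The following lemma is quoted in \cite{SGYZ}, and a reader who grants it may skip its proof.

\begin{lem}\label{lem:two}{\rm\cite{FHW}}
{\sc Directed 2-Linkage} is NP-hard.
\end{lem}
\begin{pf}
Let $\Phi$ be a formula in conjunctive normal form with $m$ occurrences of literals. Form an acyclic digraph $G$, with source $g$ and sink $h$, by joining in series one block for each variable and one for each clause. A block consists of parallel paths, called {\em routes}. A variable has one route for each truth value, and a clause has one for each of its literals. For the $j$th occurrence of a literal, mark an arc $a_jb_j$ on its route in the clause, and an arc $a'_jb'_j$ on the route of the truth value that makes it false. Take the routes long enough for the $2m$ marked arcs to form a matching that avoids the ends of the routes. A path from $g$ to $h$ chooses an assignment and one literal in each clause. Hence $\Phi$ is satisfiable if and only if some such path $R$ misses at least one of $a_jb_j$ and $a'_jb'_j$ for every $j$.

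Add new vertices $p_0,\dots,p_m,r_0,\dots,r_m$ and the arc $p_mg$. For each $j\in[m]$, add new vertices $c_j,c'_j$ and the arcs of the four paths
\begin{align}
&p_{j-1}\,c_j\,a_j\,p_j, && r_j\,b_j\,c'_j\,r_{j-1},\label{eq:one}\\
&p_{j-1}\,c'_j\,a'_j\,p_j, && r_j\,b'_j\,c_j\,r_{j-1}.\label{eq:two}
\end{align}
We claim that $R$ exists if and only if there are disjoint paths $P$ from $p_0$ to $h$ and $Q$ from $r_m$ to $r_0$.

Given $R$, take the pair (\ref{eq:one}) if $R$ misses $a_jb_j$, and the pair (\ref{eq:two}) otherwise. These paths avoid $R$, since $R$ contains neither end of a marked arc that it misses. Together with $p_mg$ and $R$, they form $P$ and $Q$.

Conversely, let $P$ and $Q$ be given. Suppose that $p_{j-1}\in V(P)$ and $r_{j-1}\in V(Q)$, as is true for $j=1$. By symmetry, assume that $P$ continues to $c_j$. Disjointness now forces four steps, each from a choice of two: $Q$ enters $r_{j-1}$ from $c'_j$, not $c_j$; $P$ leaves $c_j$ for $a_j$, not $r_{j-1}$; $Q$ enters $c'_j$ from $b_j$, not $p_{j-1}$; and $P$ leaves $a_j$ for $p_j$, not $b_j$. The only in-neighbour of $b_j$ left for $Q$ is $r_j$. By induction, $P$ and $Q$ contain the pair (\ref{eq:one}) or the pair (\ref{eq:two}) for every $j$. This uses up all the new vertices and one marked arc's ends for each $j$, so the part of $P$ after $p_m$ is the required path $R$.
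\end{pf}

\begin{thm}\label{thm:hard}{\rm\cite{SGYZ}}
For all fixed $k,\ell\ge2$, it is NP-complete to decide, given a digraph $D$ and a $k$-set $S\subseteq V(D)$, whether $\kappa_S(D)\ge\ell$.
\end{thm}
\begin{pf}
The subgraphs are a certificate, so the problem is in NP. Let $(G,s_1,t_1,s_2,t_2)$ be an instance of {\sc Directed 2-Linkage}. To obtain $D$, add a set $S$ of $k$ new vertices, fix $x\in S$, and add the arcs
$$t_1x,\ xs_1,\ xs_2,\ s_2x\qquad\mbox{and}\qquad t_2y,\ ys_2,\ yt_1,\ t_1y\quad(y\in S\setminus\{x\}).$$
Also add $\ell-2$ {\em hubs}, each joined in both directions to every vertex of $S$.

If $(P_1,P_2)$ is a linkage in $G$, then $S$ induces a strong subgraph together with $V(P_1)$, with $V(P_2)$, or with any one hub. As $S$ is independent, these $\ell$ subgraphs are internally disjoint.

Conversely, among $\ell$ internally disjoint strong subgraphs there are two, $H_1$ and $H_2$, without hubs. Each contains an in-neighbour and an out-neighbour of every vertex of $S$, and so meets each of $\{s_1,s_2\}$, $\{s_2,t_1\}$ and $\{t_1,t_2\}$. We may therefore assume that $s_i,t_i\in V(H_i)$ for $i=1,2$. Now $H_1$ can enter $S$ only from $t_1$, so a shortest path from $s_1$ to $S$ in $H_1$ gives a path from $s_1$ to $t_1$ in $H_1-S$. Likewise, $H_2$ can leave $S$ only for $s_2$, so $H_2-S$ has a path from $s_2$ to $t_2$. These two paths form a linkage in $G$, and Lemma~\ref{lem:two} completes the proof.
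\end{pf}

We turn to semicomplete digraphs. Fix $q\ge1$, and consider an instance of {\sc Directed $q$-Linkage} in a semicomplete digraph with vertex set $[n]$. A {\em partial linkage} $M$ is a sequence of $q$ disjoint paths starting at $s_1,\dots,s_q$, respectively. Its {\em front} is the sequence of their last vertices, and its {\em weight} is
$$w(M)=\sum_{v\in V(M)}2^v.$$
Thus the weight determines the vertex set. An {\em extension} of $M$ is a partial linkage obtained by appending one vertex to one of its paths. Let $L_0$ be the partial linkage whose paths are single vertices.

Let $N(W)$ be the set of vertices that dominate every vertex of $W$. Let $\mathcal Y$ be the family of all symmetric differences
$$\big(N(W_1)\cup\dots\cup N(W_p)\big)\,\triangle\,E,$$
where $0\le p\le q$, each $W_j$ is a set of $q+1$ vertices, and $E$ is a set of at most $4q^3$ vertices. This family can be listed in time $n^{O(q^3)}$.

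\begin{lem}\label{lem:sweep}
Let $L$ be a linkage of minimum weight. There is a sequence $L_0,L_1,\dots,L_m=L$ of successive extensions such that, for every $d$, some $Y_d\in\mathcal Y$ is disjoint from $V(L_d)$ and contains $V(L)\setminus V(L_d)$.
\end{lem}
\begin{pf}
Let $L=(P_1,\dots,P_q)$. No $P_i$ has a shortcut and the digraph is semicomplete, so
\begin{equation}\label{eq:back}
\mbox{if $v$ comes at least two steps after $u$ on $P_i$, then $v$ dominates $u$.}
\end{equation}
Let $M$ be a partial linkage made of initial segments of the $P_i$. Write $A_i$ for the vertex set of its $i$th path, and let $B_i=V(P_i)\setminus A_i$. Call $M$ {\em good} if there are no $i,j\in[q]$ and $(q+1)$-sets $U\subseteq A_i$, $W\subseteq B_j$ with $U\Rightarrow W$. Since $L_0$ is good, the following two claims prove the lemma.

\medskip
{\bf Claim 1:} {\em If $M\ne L$ is good, then it has a good extension along $L$.}

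Let $I=\{i: B_i\ne\emptyset\}$, and let $b_i$ be the first vertex of $B_i$ for $i\in I$. Suppose that, for every $i\in I$, moving $b_i$ from $B_i$ to $A_i$ creates a forbidden pair $U\Rightarrow W$. Since $M$ is good, $b_i\in U$. Hence there is $f(i)\in I$ such that some $q$ vertices of $A_i$ all dominate the same $q$ vertices of $B_{f(i)}\setminus\{b_{f(i)}\}$.

The map $f:I\to I$ has a cycle. Renumber so that this cycle is $1,2,\dots,r$, where $1\le r\le q$, and read subscripts modulo $r$. For $i\in[r]$ we can choose distinct vertices $u_i^1,\dots,u_i^r\in A_i$ and $v_i^1,\dots,v_i^r\in B_i\setminus\{b_i\}$, listed in their order on $P_i$, so that each $u_i^h$ dominates $v_{i+1}^h$. For $h<r$, the vertex $v_i^h$ dominates $u_i^{h+1}$ by (\ref{eq:back}), as $b_i$ lies between them. Thus
$$u_i^1\ v_{i+1}^1\ u_{i+1}^2\ v_{i+2}^2\ \cdots\ u_{i+r-1}^r\ v_{i+r}^r\qquad(i\in[r])$$
are $r$ disjoint paths, the $i$th of which goes from $u_i^1$ to $v_i^r$. Substitute them for the subpaths of $P_1,\dots,P_r$ with the same ends. They use only vertices of these subpaths, and they omit $b_1$. We obtain a linkage lighter than $L$, a contradiction.

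\medskip
{\bf Claim 2:} {\em If $M$ is good, then some member of $\mathcal Y$ avoids every $A_i$ and contains every $B_j$.}

For each $j$ with $|B_j|>q$, let $W_j$ consist of the first $q+1$ vertices of $B_j$. Let $N$ be the union of the sets $N(W_j)$. Each $N(W_j)$ contains at most $q$ vertices of each $A_i$, since $M$ is good. By (\ref{eq:back}), $N$ misses at most $q+2$ vertices of each $B_j$. So $N$ misplaces at most $q^3+q(q+2)\le4q^3$ vertices of $L$. If $E$ is the set of these vertices, then $N\triangle E$ is as required.
\end{pf}

\begin{thm}\label{thm:link}{\rm\cite{CSS1}}
For fixed $q$, {\sc Directed $q$-Linkage} can be solved in polynomial time in semicomplete digraphs.
\end{thm}
\begin{pf}
Let $\mathcal R_0=\{L_0\}$. For $d=1,\dots,n$, form $\mathcal R_d$ as follows. For each possible front $z$ and each $Y\in\mathcal Y$, consider the extensions of members of $\mathcal R_{d-1}$ that have front $z$ and avoid $Y$. If there are any, put one of least weight into $\mathcal R_d$. Accept if some $\mathcal R_d$ contains a linkage. Since $|\mathcal R_d|\le n^q|\mathcal Y|$ and weights have at most $n+1$ bits, this takes time $n^{O(q^3)}$.

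We must show that the algorithm accepts when a linkage exists. Let $L$ be one of minimum weight, and take $L_d$ and $Y_d$ from Lemma~\ref{lem:sweep}. We prove by induction on $d\le m$ that $\mathcal R_d$ has a member with the same front and vertex set as $L_d$. The case $d=0$ is trivial, and the case $d=m$ is what we need.

By the induction hypothesis, some member of $\mathcal R_{d-1}$ has an extension with the same front and vertex set as $L_d$. This extension avoids $Y_d$. Hence $\mathcal R_d$ contains some $M$ that has the same front as $L_d$, avoids $Y_d$, and satisfies $w(M)\le w(L_d)$. As $Y_d$ contains $V(L)\setminus V(L_d)$, the paths of $M$ can be continued along $L$ to a linkage of weight $w(M)+w(L)-w(L_d)$. The minimality of $L$ gives $w(M)=w(L_d)$, and therefore $V(M)=V(L_d)$.
\end{pf}

To pass from linkages to strong subgraphs, we use R\'edei's theorem \cite{Redei} that every semicomplete digraph has a Hamiltonian path.

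\begin{lem}\label{lem:small}
Let $H$ be a strong digraph, and let $S$ be a $k$-set of its vertices such that $H-S$ is semicomplete. Then there is a strong digraph $G$ of order at most $9k$, containing $S$, from which a subgraph of $H$ is obtained by subdividing the arcs of a matching in $G-S$, each one or more times.
\end{lem}
\begin{pf}
If $V(H)=S$, take $G=H$. Otherwise choose, for each $s\in S$, a shortest path from $V(H)\setminus S$ to $s$ and a shortest path from $s$ to $V(H)\setminus S$. Each has exactly one vertex outside $S$. Let $X$ be the set of these vertices and let $Z=S\cup X$, so that $|Z|\le3k$. The digraph $H[X]$ has a Hamiltonian path, say from $a$ to $b$. Then in $H[Z]$ every vertex is reachable from $a$ and can reach $b$. Hence, if $P$ is a path from $b$ to $a$ in $H$, then $H[Z]\cup P$ is strong.

The components of $P-Z$ are paths, and there are fewer than $3k$ of them. In $H[Z]\cup P$, replace each one that has three or more vertices by an arc from its first vertex to its last. The new arcs form a matching outside $S$, and the resulting strong digraph $G$ has at most $3k+2\cdot3k$ vertices.
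\end{pf}

\begin{thm}\label{thm:semi}{\rm\cite{SGYZ}}
Fix $k,\ell\ge2$. Given a semicomplete digraph $D$, one can test in polynomial time whether $\kappa_S(D)\ge\ell$ for a given $k$-set $S$, and hence whether $\kappa_k(D)\ge\ell$.
\end{thm}
\begin{pf}
Let $n=|V(D)|$. There are at most $n^k$ choices of $S$, so fix one. A {\em sketch} is a sequence $G_1,\dots,G_\ell$ of internally disjoint strong subgraphs of the complete digraph on $V(D)$, each containing $S$ and of order at most $9k$, whose arcs outside $A(D)$ form a matching $s_1t_1,\dots,s_qt_q$ with no end in $S$. There are $O(n^{9k\ell})$ sketches, and $q\le9k\ell$ in each.

For each sketch, delete from $D$ all vertices of the sketch except the $s_j$ and $t_j$, and use Theorem~\ref{thm:link} to test for a linkage in what remains. If $q=0$, the test succeeds. We claim that $\kappa_S(D)\ge\ell$ if and only if some test succeeds.

If a test succeeds, replace each arc $s_jt_j$ by its path in the linkage. This turns the $G_i$ into strong subgraphs of $D$. No two of them share a vertex outside $S$, and their arcs inside $S$ are unchanged, so they are internally disjoint.

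Conversely, let $H_1,\dots,H_\ell$ be internally disjoint strong subgraphs of $D$ containing $S$. Add to each $H_i$ all arcs of $D$ with both ends in $V(H_i)\setminus S$. The subgraphs remain internally disjoint, and each $H_i-S$ becomes semicomplete. The digraphs $G_i$ given by Lemma~\ref{lem:small} then form a sketch. Each of its arcs outside $A(D)$ is one of the subdivided arcs, and the corresponding paths in the $H_i$ form the required linkage.
\end{pf}

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:hard} concerns one prescribed set $S$. Our reduction does not settle the conjecture of \cite{SGYZ} that deciding $\kappa_k(D)\ge\ell$ is also NP-complete for fixed $k,\ell\ge2$.

The proof of Theorem~\ref{thm:link} uses semicompleteness only through Lemma~\ref{lem:sweep}. It would be interesting to know which other classes of digraphs admit such a family $\mathcal Y$ that can be listed in polynomial time. Digraphs of bounded independence number, about which Chudnovsky, Scott and Seymour asked in \cite{CSS2}, are a natural test case.

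Finally, our exponent $O(q^3)$ has the same order as the one in \cite{CSS1}. Gomes, Lopes and Sau \cite{GLS} list as open whether the linkage problem in semicomplete digraphs is fixed-parameter tractable in $q$. One may ask the same about deciding $\kappa_S(D)\ge\ell$ in semicomplete digraphs, with parameter $k+\ell$.

\end{document}
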